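\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title[Minkowski functionals to all orders]{Expected Minkowski functionals of isotropic central limit random fields to all orders}
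\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The expected Minkowski functionals of the excursion sets of an isotropic random field are determined by its Euler characteristic densities. For a normalized sum of $N$ independent copies of a field on $\R^n$, Kuriki and Matsubara expanded these densities to order $N^{-1}$. We give the expansion to every order, in closed form, as a sum over forests. The remainder is $o(N^{-(s-2)/2})$ when the field and its first two derivatives have $\max(s,n-1)$ moments, and the exponent $n-1$ cannot be lowered. For $n\ge2$, the only further hypothesis is that the gradient has some negative moment. We prove the conjecture of Kuriki and Matsubara that the detectable derivatives of the correlation functions are those with cycle-free diagrams. We also show that the expansions detect exactly $1+\lfloor k^2/4\rfloor-\lfloor (k-n)_+^2/4\rfloor$ parameters of the $k$-point correlation function, and we identify these parameters.
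\end{abstract}

\maketitle

\section{Introduction}

\subsection{Minkowski functionals and weak non-Gaussianity}

Let $X$ be a smooth random field on $\R^n$, observed on a domain $T$. The Minkowski functionals of the excursion set $T_x=\{t\in T: X(t)\ge x\}$ record its volume, its surface area, the curvature integrals of its boundary, and its Euler characteristic $\chi(T_x)$. Cosmologists compare them with their Gaussian expectations in order to test models of the microwave background and of the galaxy distribution \cite{SB,M03}. To interpret such a test, one needs to know how the expectations respond to non-Gaussianity, and to which kinds they do not respond at all.

A standard model of weak non-Gaussianity is the \emph{central limit random field} \cite{CWTG}
\begin{equation}\label{clrf}
X_N(t)=\frac1{\sqrt N}\sum_{i=1}^N Z_{(i)}(t),
\end{equation}
where the $Z_{(i)}$ are independent copies of an isotropic field $Z$ with mean zero and variance one. Its $k$-point correlation function ($k$th cumulant) is $N^{1-k/2}$ times that of $Z$. Under the usual regularity conditions,
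\begin{equation}\label{kinematic}
\E[\chi(T_x)]=\sum_{j=0}^n \mathcal L_j(T)\,\Xi_{j,N}(x),
\end{equation}
where $\mathcal L_j(T)$ are the Lipschitz--Killing curvatures of $T$ and $\Xi_{j,N}$ are the \emph{Euler characteristic densities}. The other expected Minkowski functionals are linear combinations of the same densities \cite[Sections 1.2 and 2.1]{KM}. As in \cite{KM}, the densities are our object of study.

\subsection{Scope of this paper}

Matsubara found the correction of order $N^{-1/2}$ for $n\le3$ \cite{M03} and that of order $N^{-1}$ for $n=2$ \cite{M10}. For $n=2,3$, Pogosyan, Gay and Pichon \cite{PGP,GPP} gave formal Gram--Charlier series of all orders, whose coefficients are moments of rotation invariants of the field and its derivatives. Chamandy, Worsley, Taylor and Gosselin \cite{CWTG} obtained a saddlepoint approximation for thresholds that grow with $N$.

The closest work is that of Kuriki and Matsubara \cite{KM}; see also \cite{MK}. They expanded $\Xi_{n,N}$ to order $N^{-1}$ for every $n$, by a term-rewriting procedure which can in principle be continued. They assumed smooth correlation functions, $\binom{n+2}{2}+1$ moments, and a bounded joint density of the field, its gradient and its Hessian. They attached a diagram to each derivative of a correlation function, proved that diagrams with a cycle never contribute, and conjectured that the absence of cycles characterizes the non-Gaussianity which the Minkowski functionals capture.

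We prove the following.
\begin{enumerate}
\item Every coefficient of the expansion is given by one explicit sum over forests (Theorem \ref{thm:expansion}).
\item The expansion to order $N^{-(s-2)/2}$ needs only $\max(s,n-1)$ moments. At order $N^{-1}$ in $\R^3$ this is $4$ moments instead of $11$. The Hessian need not have a density, and no smoothness of the correlation functions is assumed beyond what the moments provide. The exponent $n-1$ is optimal (Proposition \ref{prop:sharp}).
\item The conjecture holds, and we find the dimension in which each cycle-free diagram first becomes detectable (Theorem \ref{thm:forest}).
\item We list the parameters on which the expansions depend, with no redundancy. Under an exponential moment condition, they determine the densities exactly for each finite $N$ (Theorem \ref{thm:parameters}).
\end{enumerate}

From \cite{KM} we take the diagrams, the use of the determinant as a differential operator, and the cancellation of cycles. The main new steps are the evaluation of an arbitrary tree, whose weight turns out to depend only on its size, and a residue computation which combines the trees. We work with the curvature of the level sets, which has degree $n-1$ in the Hessian, in place of a count of critical points.

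Section \ref{sec:prelim} fixes the assumptions and defines the densities, and Section \ref{sec:main} states the theorems. Section \ref{sec:examples} writes out the term of order $N^{-3/2}$, checks it on the chi-square field, and gives counterexamples. The theorems are proved in Section \ref{sec:proofs}. The Appendix contains the residue identity and the analytic estimates. Numbered references to \cite{KM} follow its arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{The field and its derivatives}

Throughout, $n\ge1$, and $Z$ is a real random field on $\R^n$ with $C^2$ paths, mean zero and variance one. Its law is invariant under translations and under $O(n)$. We write $Z_i,Z_{ij}$ for partial derivatives, omit the argument when it is the origin, and put
\[
J=(Z,\nabla Z,\nabla^2Z),\qquad \gamma=\E[Z_1^2].
\]
Fix an integer $s\ge3$.

\begin{assumption}\label{ass}
{\rm(i)} $\E|J|^p<\infty$, where $p=\max(s,n-1)$.

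{\rm(ii)} The vector $(X_N,\nabla X_N)$ has a bounded density for some $N$.
\end{assumption}

Condition (ii) implies $\gamma>0$. It passes to subvectors (Lemma \ref{lem:cf}), so Assumption \ref{ass} is inherited by the restriction of $Z$ to a subspace. For the same reason, the assumption with $s=4$ follows from \cite[Assumption 3.1]{KM}. Isotropy makes (ii) easy to check.

\begin{proposition}\label{prop:small}
Let $n\ge2$ and assume {\rm(i)}. Then {\rm(ii)} holds if and only if $\E|\nabla Z|^{-\delta}<\infty$ for some $\delta>0$.
\end{proposition}

For example, let $n\ge2$ and $Z(t)=\sqrt2\cos(\theta\cdot t+\varphi)$, with independent uniform $\theta\in\mathbb S^{n-1}$ and $\varphi\in[0,2\pi]$. This field satisfies Assumption \ref{ass} for every $s$. Since $\tr\nabla^2Z=-Z$, it belongs to the boundary case that is excluded in \cite[Section 2.2]{KM}.

\subsection{Euler characteristic density}

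Let $\cof A$ be the cofactor matrix of a symmetric matrix $A$, with $\cof A=1$ if $n=1$. For $v\ne0$ put
\[
\Omega(v)=\frac{v}{|\mathbb S^{n-1}|\,|v|^n},\qquad g(v,A)=\Omega(v)^\top\cof(-A)\,v,
\]
and set both equal to zero at $v=0$. Recall that $\dv\Omega=\delta_0$. Consider the signed measure on $\R$
\begin{equation}\label{nu}
\nu_N(B)=\E\bigl[g(\nabla X_N,\nabla^2X_N);\ X_N\in B\bigr].
\end{equation}
We show in Section \ref{app:valid} that for large $N$ it is finite and has a continuous density. We define $\Xi_{n,N}$ to be this density.

The quantity $|\mathbb S^{n-1}|\,g(\nabla X,\nabla^2X)/|\nabla X|$ is the Gauss--Kronecker curvature $G$ of the boundary of the excursion set. By the coarea formula and stationarity,
\begin{equation}\label{GB}
\Xi_{n,N}(x)=\frac1{|\mathbb S^{n-1}|}\,\E\int_{\{X_N=x\}\cap[0,1]^n}G\,\dd\mathcal H^{n-1}\qquad\text{for almost every }x.
\end{equation}
Thus $\Xi_{n,N}$ is the mean Gauss--Bonnet integral per unit volume. This is a usual definition of the Euler characteristic density; compare \cite[Section III]{MK} and \cite{BD}. With $n$ moments it agrees, at every level, with the Kac--Rice integral used in \cite{KM}.

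\begin{proposition}\label{prop:KR}
Suppose that Assumption \ref{ass} holds and $\E|J|^n<\infty$. For large $N$, the signed measure $\E[\det(-\nabla^2X_N);(X_N,\nabla X_N)\in\cdot\,]$ has a continuous density $f_N$, and
$\Xi_{n,N}(x)=\int_x^\infty f_N(y,0)\,\dd y$ for all $x$.
\end{proposition}

Both propositions are proved in Section \ref{app:props}. For $1\le n'<n$, the density $\Xi_{n',N}$ is that of the restriction to $\R^{n'}$, and $\Xi_{0,N}(x)=\Prob(X_N\ge x)$.

We write $\phi$ for the standard normal density and $H_k=\phi^{-1}(-\dd/\dd x)^k\phi$ for the Hermite polynomials. We put $H_{-1}=\phi^{-1}\int_x^\infty\phi$ and $(n)_m=n(n-1)\cdots(n-m+1)$.

\section{Main results}\label{sec:main}

\subsection{Isotropic cumulants and forests}

For $t_1,\dots,t_k\in\R^n$, let $x_{ab}=\frac12|t_a-t_b|^2$. A polynomial in $(x_{ab})_{a<b}$ is called \emph{symmetric} if it is invariant under relabeling of the points.

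\begin{lemma}\label{lem:poly}
If $k\ge2$ and $\E|J|^k<\infty$, there is a symmetric polynomial $\kappa^{(k)}$ in the $x_{ab}$ such that
\begin{equation}\label{jet}
\cum(\partial^{\alpha_1}Z,\dots,\partial^{\alpha_k}Z)=\partial^{\alpha_1}_{t_1}\cdots\partial^{\alpha_k}_{t_k}\kappa^{(k)}\big|_{t_1=\dots=t_k=0}\qquad(|\alpha_a|\le2).
\end{equation}
\end{lemma}

\begin{proof}
Convolve $Z$ with a smooth radial mollifier. The new field has a smooth $k$-point correlation function. Its Taylor polynomial of degree $2k$ at the origin is symmetric and invariant under translations and $O(n)$. By the first fundamental theorem for $O(n)$ \cite{Weyl}, this is a polynomial in the inner products $(t_a-t_k)\cdot(t_b-t_k)$, and hence in the $x_{ab}$. So \eqref{jet} holds for the mollified field. The arrays on the right of \eqref{jet} form a finite-dimensional vector space, which is closed. The mollified jets converge to $J$ in $L^k$, and the lemma follows.
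\end{proof}

If the $k$-point correlation function of $Z$ is given as a smooth function of the $x_{ab}$, as in \cite{KM}, we can take its Taylor polynomial. The polynomial $\kappa^{(k)}$ is not unique, and any choice may be used below.

A \emph{diagram} is a multiset $E$ of edges on the vertex set $\{1,\dots,k\}$. Its derivative is
\[
\kappa^{(k)}_E=\Bigl(\prod_{(a,b)\in E}\frac{\partial}{\partial x_{ab}}\Bigr)\kappa^{(k)}\Big|_{x=0}.
\]
A double edge counts as a cycle. Let $\cF_k$ be the set of cycle-free diagrams, that is, of forests on $\{1,\dots,k\}$.

Suppose that a forest $F$ has $c=c(F)$ trees other than isolated vertices, with $m_1,\dots,m_c$ edges. Put $m=m(F)=\sum m_i$, and let $b_j(F)$ be the $j$th elementary symmetric function of $m_1,\dots,m_c$. Define
\begin{equation}\label{P}
P_F(n)=\sum_{j=1}^{c}b_j(F)\,Q_{m,j}(n)\quad(m\ge1),\qquad P_F(n)=1\quad(m=0),
\end{equation}
where $Q_{m,1}(n)=(n)_m/m$ and
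\[
Q_{m,j}(n)=-\sum_{i=0}^{j-2}(-1)^i\binom{j-2}{i}(n)_{m-1-i}\prod_{l=1}^i(n+2l)\qquad(2\le j\le m).
\]
The polynomial $P_F$ is monic of degree $m$. It is immediate from the definition that
\begin{equation}\label{triang}
Q_{m,j}(n)=0\quad(n=0,1,\dots,m-j),\qquad Q_{m,j}(m-j+1)\ne0.
\end{equation}

\subsection{Asymptotic expansion of the Euler characteristic density}

\begin{theorem}\label{thm:expansion}
Under Assumption \ref{ass}, as $N\to\infty$,
\[
\Xi_{n,N}(x)=\Bigl(\frac{\gamma}{2\pi}\Bigr)^{n/2}\phi(x)\Bigl(H_{n-1}(x)+\sum_{\ell=1}^{s-2}N^{-\ell/2}\Delta_{\ell,n}(x)\Bigr)+o\bigl(N^{-(s-2)/2}\bigr)
\]
uniformly in $x$. The coefficients are
\begin{equation}\label{Delta}
\Delta_{\ell,n}=\sum_{q=1}^{\ell}\frac1{q!}\sum_{\substack{k_1,\dots,k_q\ge3\\ \sum k_i=\ell+2q}}\ \sum_{F_i\in\cF_{k_i}}\Bigl(\prod_{i=1}^q\frac{\kappa^{(k_i)}_{F_i}}{k_i!}\Bigr)\frac{P_F(n)}{(-\gamma)^{m(F)}}\,H_{n-1+\ell+2q-2m(F)},
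\end{equation}
where $F$ is the disjoint union of $F_1,\dots,F_q$.
\end{theorem}

Terms with $P_F(n)=0$ are omitted. The other terms have a nonnegative Hermite index, by \eqref{triang} and because $F$ has at least $m+c$ vertices. The theorem applies to each $\Xi_{n',N}$, $1\le n'\le n$, with the same $\kappa^{(k)}$. For $n'=0$, the formula is the classical Edgeworth expansion \cite[Theorem 20.1]{BR}.

\subsection{Detectable non-Gaussianity}

Regard \eqref{Delta} as a polynomial in the derivatives $\kappa^{(k)}_E$, where isomorphic diagrams are identified. Call a derivative \emph{detectable in $\R^n$} if it appears in $\Delta_{\ell,n'}$ for some $\ell\ge1$ and some $n'\le n$. By \cite[Theorem 3.2]{KM}, a diagram with a cycle is never detectable. We read the conjecture which follows that theorem as its converse.

\begin{theorem}\label{thm:forest}
Let $k\ge3$. The derivative $\kappa_E^{(k)}$ is detectable in $\R^n$ if and only if $E$ is a forest and $m(E)-c(E)<n$. In particular, for $n\ge k-1$ it is detectable if and only if $E$ has no cycle.

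If it is detectable, there are two fields on $\R^n$ that satisfy Assumption \ref{ass} for every $s$ and have the following properties. Their correlation functions of order less than $k$ agree. Their polynomials $\kappa^{(k)}$ differ only in this derivative. Their densities $\Xi_{n',N}$ differ at order $N^{-(k-2)/2}$ for some $n'\le n$.
\end{theorem}

Different forests can have the same effect, so it remains to say which combinations of them are seen. Let
\[
I_{k,n}=\{(0,0)\}\cup\{(j,d):\ j\ge1,\ 0\le d\le n-1,\ 2j+d\le k\}.
\]
Since $\sum_{i=0}^k\lfloor i/2\rfloor=\lfloor k^2/4\rfloor$,
\[
|I_{k,n}|=1+\lfloor k^2/4\rfloor-\lfloor(k-n)_+^2/4\rfloor .
\]
For $(j,d)\in I_{k,n}$, define
\[
S^{(k)}_{j,d}=\sum_{\pi\in\mathfrak S_d}\sgn(\pi)\,\cum\bigl(\underbrace{Z,\dots,Z}_{k-2j-d},\underbrace{Z_n,\dots,Z_n}_{2j},Z_{1\pi(1)},\dots,Z_{d\pi(d)}\bigr).
\]

\begin{theorem}\label{thm:parameters}
Let $Z$ and $Z'$ satisfy Assumption \ref{ass}.

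{\rm(a)} We have $\Xi_{n',N}(x)-\Xi'_{n',N}(x)=o(N^{-(s-2)/2})$ for all $x$ and all $n'\le n$ if and only if $\gamma=\gamma'$ and $S^{(k)}_{j,d}=S'^{(k)}_{j,d}$ for all $3\le k\le s$ and $(j,d)\in I_{k,n}$.

{\rm(b)} None of these parameters is redundant. Given $k\ge3$ and a vector in $\R^{I_{k,n}}$, one can choose $Z,Z'$ with the same correlation functions of order less than $k$, such that $S^{(k)}-S'^{(k)}$ is a positive multiple of that vector.

{\rm(c)} Suppose that $|J|$ and $|J'|$ have exponential moments, that $\gamma=\gamma'$, and that $S^{(k)}=S'^{(k)}$ for all $k\ge3$. Then $\Xi_{n',N}=\Xi'_{n',N}$ for all $n'\le n$ and every $N\ge1$ for which both are defined.
\end{theorem}

In the plane there are exactly $k$ parameters of order $k$. In $\R^3$ there are $k+\lfloor k/2\rfloor-1$. For $k=3,4$ these are the numbers of skewness and kurtosis parameters in \cite{M10,KM}.

\section{Examples}\label{sec:examples}

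\subsection{The third-order term and the chi-square field}

Call $(m_1,\dots,m_c)$ the \emph{type} of a forest, and write $0$ for the type of the empty forest. For $c\le3$, formula \eqref{P} reads
\begin{gather*}
P_{m}=(n)_m,\qquad P_{m_1m_2}=(n)_m-m_1m_2(n)_{m-1},\\
P_{m_1m_2m_3}=(n)_m-(m_1m_2+m_1m_3+m_2m_3)(n)_{m-1}+m\,m_1m_2m_3(n)_{m-2}.
\end{gather*}
For $k=3,4,5$ respectively, let $A_\lambda,B_\lambda,C_\lambda$ be the sum of $(-\gamma)^{-m(F)}\kappa^{(k)}_F/k!$ over the forests $F\in\cF_k$ of type $\lambda$. For $\ell=1,2$, formula \eqref{Delta} reproduces \cite[Theorem 3.1]{KM}. (The term $\kappa_0/24$ there should read $\widetilde\kappa_0/24$.) The next coefficient is
\begin{align*}
\Delta_{3,n}={}&\tfrac16A_0^3H_{n+8}+\bigl(A_0B_0+\tfrac12A_0^2A_1P_1\bigr)H_{n+6}\\
&+\bigl(C_0+(A_0B_1+A_1B_0)P_1+\tfrac12A_0^2A_2P_2+\tfrac12A_0A_1^2P_{11}\bigr)H_{n+4}\\
&+\bigl(C_1P_1+(A_0B_2+A_2B_0)P_2+(A_0B_{11}+A_1B_1)P_{11}\\
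&\qquad+A_0A_1A_2P_{21}+\tfrac16A_1^3P_{111}\bigr)H_{n+2}\\
&+\bigl(C_2P_2+C_{11}P_{11}+A_0B_3P_3+(A_1B_2+A_2B_1)P_{21}\\
&\qquad+A_1B_{11}P_{111}+\tfrac12A_0A_2^2P_{22}+\tfrac12A_1^2A_2P_{211}\bigr)H_n\\
&+\bigl(C_3P_3+C_{21}P_{21}+A_1B_3P_{31}+A_2B_2P_{22}+A_2B_{11}P_{211}+\tfrac12A_1A_2^2P_{221}\bigr)H_{n-2}\\
&+\bigl(C_4P_4+A_2B_3P_{32}+\tfrac16A_2^3P_{222}\bigr)H_{n-4}.
\end{align*}

Let $Y$ be the centered Gaussian field with covariance $e^{-|t-t'|^2/2}$, and take $Z=(Y^2-1)/\sqrt2$. Its $k$-point function is $2^{k/2-1}$ times the sum, over the $(k-1)!$ cyclic orders, of the product of the covariances along the cycle. So each normalized sum above is $2^{k/2-1-m}/k$ times the number of forests of that type in a $k$-cycle:
\begin{gather*}
(A_0,A_1,A_2)=\sqrt2\,(\tfrac13,\tfrac12,\tfrac14),\qquad (B_0,B_1,B_2,B_{11},B_3)=(\tfrac12,1,\tfrac12,\tfrac14,\tfrac14),\\
(C_0,C_1,C_2,C_{11},C_3,C_{21},C_4)=\sqrt2\,(\tfrac25,1,\tfrac12,\tfrac12,\tfrac14,\tfrac14,\tfrac18).
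\end{gather*}
Substitution gives
\begin{align*}
\frac{\Delta_{3,n}}{\sqrt2}={}&\frac{H_{n+8}}{81}+\frac{n+3}{18}H_{n+6}+\Bigl(\frac25+\frac{n(2n+7)}{18}\Bigr)H_{n+4}+\frac{n(3n^2+5n+5)}{24}H_{n+2}\\
&+\frac{n(n-2)(4n^2-n+3)}{48}H_n+\frac{(n)_3(n-1)(n-4)}{32}H_{n-2}+\frac{(n)_6}{192}H_{n-4}.
\end{align*}
This can be checked independently. Put $\sigma=\ii\tau$ and $\varepsilon=\sqrt{2/N}$. By Worsley's exact formula \cite[Theorem 3.5]{Wor}, for $N>n$ the transform $\int e^{\sigma x}\Xi_{n,N}(x)\,\dd x$ equals
\[
\Bigl(\frac\gamma{2\pi}\Bigr)^{n/2}\sigma^{n-1}e^{-\sigma/\varepsilon}\sum_{l\le n/2}\frac{(n)_{2l}}{l!}\Bigl(\frac{\varepsilon}{4\sigma}\Bigr)^l(1-\varepsilon\sigma)^{l-(N+n)/2}\,\E\bigl[(\chi^2_N/N)^{n/2-l}\bigr].
\]
Its term of order $\varepsilon^3$ gives the same seven coefficients.

\subsection{Sharpness of the assumptions}

The moment of order $s$ is needed to define $\kappa^{(s)}$. The next proposition deals with the rest of Assumption \ref{ass}.

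\begin{proposition}\label{prop:sharp}
{\rm(a)} For $n\ge2$ there is a field which satisfies {\rm(ii)} and has $\E|J|^q<\infty$ for all $q<n-1$, such that for every $N$ and almost every $x$ the curvature integral in \eqref{GB} is not an integrable random variable.

{\rm(b)} There is a field whose jet has all moments, such that for every $N$ the density $\Xi_{1,N}(x)$ tends to infinity as $x\to0$.
\end{proposition}

\begin{proof}
Let $Y$ be as above. We omit the normalization of the variance, which only rescales the levels.

(a) Let $\beta(t)=(1-4|t|^2)_+^4$, and put
\[
\Upsilon(v)=\int_{\R^n}g(v+\nabla\beta,\nabla^2\beta)\,\dd t.
\]
We first show that $\Upsilon\ge0$ almost everywhere, with strict inequality for small $v\ne0$. Let $f(t)=\beta(t)+v\cdot t$. If $|v|>\max|\nabla\beta|$, then $f$ has no critical point. If $0<|v|<\max|\nabla\beta|$, it has exactly two, both on the ray through $v$. They are a nondegenerate maximum $t_1$ and a saddle $t_2$, with $\det(-\nabla^2f(t_2))<0$ and $f(t_1)>f(t_2)$. The rows of the cofactor matrix of a Hessian are divergence-free, so
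\[
\dv\bigl(f\cof(-\nabla^2f)\,\Omega(\nabla f)\bigr)=g(\nabla f,\nabla^2f)-\sum_{\nabla f(t)=0}\sgn\det(-\nabla^2f(t))\,f(t)\,\delta_t .
\]
The vector field on the left has compact support. Hence $\Upsilon(v)=0$ in the first case, and $\Upsilon(v)=f(t_1)-f(t_2)>0$ in the second.

Let $U(t)=\sum_{z\in\mathbb Z^n}\beta(Ot+y-z)$, with $O$ uniform on $O(n)$ and $y$ uniform on the unit cube. Let $\Prob(\Lambda>\lambda)=\lambda^{1-n}$ for $\lambda\ge1$. With $Y,O,y,\Lambda$ independent, set
\[
Z(t)=Y(t)+\Lambda^{-1}\bigl(U(\Lambda t)-\E U\bigr).
\]
This field is isotropic, satisfies (ii), and has the stated moments.

Condition on the scales $\Lambda_1,\dots,\Lambda_N$ of the summands of $X_N$. Integrating out the value of the Gaussian part shows that the conditional version of \eqref{nu} has a continuous density $\Xi(x\mid\Lambda_1,\dots,\Lambda_N)$. Let $\Lambda_1\to\infty$ with the other scales fixed. The gradient of $X_N$ at the origin does not depend on $\Lambda_1$, and the Hessian is affine in $\Lambda_1$. The value of the first bump field tends to zero uniformly. Dominated convergence gives
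\[
\Lambda_1^{1-n}\,\Xi(x\mid\Lambda_1,\dots,\Lambda_N)\longrightarrow N^{-1/2}\,\E\bigl[\phi(x-\zeta)\,\Upsilon(\sqrt N\,V)\bigr]>0.
\]
Here $\zeta$ is the contribution of the other bump fields to $X_N$, and $V$ is the gradient of $X_N$ without the first bump field. Since $\E\Lambda_1^{n-1}=\infty$, the conditional density is not integrable. For almost every $x$ it is the conditional expectation of the normalized curvature integral, which proves (a).

(b) Take $Z(t)=\Lambda^{-2}Y(\Lambda t)$, where $\Prob(\Lambda>\lambda)=1/(1+\log\lambda)$ for $\lambda\ge1$. Given the scales, $X_N$ is Gaussian. Rice's formula and monotone convergence give
\[
\lim_{x\to0}\Xi_{1,N}(x)=\frac1{2\pi}\E\Bigl[\Bigl(\frac{\sum\Lambda_i^{-2}}{\sum\Lambda_i^{-4}}\Bigr)^{1/2}\Bigr]\ge\frac1{2\pi}\E\min_i\Lambda_i=\infty.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first reduce the cumulants of $J$ to sums over forests. We then compute the contribution of one forest to the Fourier transform of $\Xi_{n,N}$. The classification theorems are deduced last.

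\subsection{Isotropic cumulant generating function}

Let $\tau\in\R$ and $\xi\in\R^n$, and let $\Theta$ be a symmetric matrix of indeterminates. Put
\[
\sigma=\ii\tau,\qquad r=|\xi|^2,\qquad u=\tr\Theta,\qquad \eta=\xi^\top\Theta\xi .
\]
Let $\langle\cdot\rangle$ be the linear functional on power series in $\Theta$ which vanishes on homogeneous terms of degree other than $n$ and satisfies $\langle e^{\tr(\Theta A)}\rangle=\det A$ for all symmetric $A$. It is the operator $\det D_\Theta|_{\Theta=0}$ of \cite{KM}. Differentiating in $A$, and then taking $A$ to be a multiple of the identity, we obtain
\begin{equation}\label{bracket}
\langle\Theta e^{\tr(\Theta A)}\rangle=\cof A,\qquad \langle\eta f(u)\rangle=r\,(n-1)!\,[u^{n-1}]f(u).
\end{equation}
Here $[u^{n-1}]$ extracts a coefficient.

Write $R\equiv R'$ if $\langle(R-R')e^{\tr(\Theta A)}\rangle=0$ for all $A$. This congruence respects sums, products and differentiation in the parameters. Because $\det(A+\lambda vv^\top)$ is affine in $\lambda$, we have
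\begin{equation}\label{nil}
(v^\top\Theta v)^2\equiv0\quad(v\in\R^n),\qquad\text{and hence}\qquad \Theta^2\equiv-\tfrac12u\,\Theta .
\end{equation}
The second relation follows from the first by applying the Laplacian in $v$. These are known relations in the apolar ideal of the determinant \cite{Sha}, and their consequence for $\tr\Theta^l$ is contained in \cite[Lemma 5.3]{KM}.

Let $K_k$ be the $k$th cumulant of $\sigma Z+\ii\xi\cdot\nabla Z+\tr(\Theta\nabla^2Z)$. Define
\[
w_m=(m+1)\sigma u^m+m\,r\,u^{m-1}-m(m-1)\,\eta\,u^{m-2}\qquad(m\ge0).
\]
For a forest $F$, let $w_F$ be the product over its trees of $w_m$, where $m$ is the number of edges of the tree. An isolated vertex contributes $w_0=\sigma$.

\begin{lemma}\label{lem:tree}
$K_k\equiv\sum_{F\in\cF_k}\kappa^{(k)}_Fw_F$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:poly}, $K_k$ is the value at the origin of
\[
\prod_{a=1}^k\bigl(\sigma+\ii\xi\cdot\nabla_{t_a}+\tr(\Theta\nabla^2_{t_a})\bigr)\kappa^{(k)} .
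\]
Apply this operator to a monomial $\prod_{(a,b)\in E}x_{ab}$, where $x_{ab}=\frac12|t_a|^2-t_a\cdot t_b+\frac12|t_b|^2$. The result factorizes over the components of $E$. So suppose that $E$ is connected, with $k$ vertices and $m$ edges. The monomial has degree $2m$ and the operator has order at most $2k$, so only $m=k$ and $m=k-1$ can contribute. A leaf which receives the second-order operator gives a factor $u$ and can be deleted, together with its edge.

If $m=k$, every vertex receives the second-order operator. Deleting leaves, we reach a cycle of length $l\ge2$. The part of its monomial which has degree two in every $t_a$ is
$2\prod_a\frac12|t_a|^2+\prod_a(-t_a\cdot t_{a+1})$.
It gives $2u^l+(-2)^l\tr\Theta^l$, which is congruent to zero by \eqref{nil}. This is the cancellation found in \cite{KM}.

If $m=k-1$, then $E$ is a tree, and there are two possibilities. In the first, one vertex receives $\sigma$ and the others receive the second-order operator. Deleting leaves gives $\sigma u^m$ for each of the $m+1$ choices.

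In the second, two vertices receive the first-order operator and the others receive the second-order operator. Deleting leaves, we reach the path between the two vertices, of length $l$ say. Only the term $\prod(-t_a\cdot t_{a+1})$ has the required degrees on this path. The contribution is therefore
\[
\ii^2(-1)^l2^{l-1}\,(\xi^\top\Theta^{l-1}\xi)\,u^{m-l}.
\]
For each of the $m$ adjacent pairs this is $ru^{m-1}$. For each of the $\binom m2$ other pairs it is congruent to $-2\eta u^{m-2}$ by \eqref{nil}, whatever the value of $l$. The total is $w_m$.

Finally, the coefficient in $\kappa^{(k)}$ of the monomial of a forest $F$ is $\kappa^{(k)}_F$.
\end{proof}

The appearance of forests from nilpotent variables has a parallel in the fermionic representation of spanning forests \cite{CJSSS}, which we do not use.

For a polynomial $f(u)$, put
\[
\cW[f]=\exp\{\sigma f+(\sigma u+r)f'-\eta f''\}.
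\]
Then $\cW[f+\sum_i\epsilon_iu^{m_i}]=\cW[f]\exp(\sum_i\epsilon_iw_{m_i})$. By \eqref{nil},
\[
(\Theta\xi)\cdot\nabla_\xi\cW[f]=(2\eta f'-2\xi^\top\Theta^2\xi\,f'')\,\cW[f]\equiv\eta\,(2f'+uf'')\,e^{\sigma f+(\sigma u+r)f'} .
\]
Together with \eqref{bracket}, this gives
\begin{equation}\label{key}
\bigl\langle(\Theta\xi)\cdot\nabla_\xi\cW[f]\bigr\rangle=r\,(n-1)!\,[u^{n-1}]\,(2f'+uf'')\,e^{\sigma f+(\sigma u+r)f'} .
\end{equation}

\subsection{Proof of Theorem \ref{thm:expansion}}

We use the convention $\widehat\mu(\xi)=\int e^{\ii\xi\cdot v}\mu(\dd v)$. Define the Edgeworth terms $\Psi_\ell$ by the formal identity
\[
\sum_{\ell\ge0}N^{-\ell/2}\Psi_\ell=\exp\sum_{k\ge2}\frac{N^{1-k/2}}{k!}K_k .
\]
The term $\Psi_\ell$ involves only $K_2,\dots,K_{\ell+2}$. Put
\[
\cI(\Psi)=\frac{(-1)^n}{(2\pi)^n}\int_{\R^n}r^{-1}\bigl\langle(\Theta\xi)\cdot\nabla_\xi\Psi\bigr\rangle\,\dd\xi .
\]
The following estimate is proved in Section \ref{app:valid}.

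\begin{lemma}\label{lem:valid}
Under Assumption \ref{ass}, the measure $\nu_N$ is finite for large $N$, and
\[
\int_\R\Bigl|\widehat\nu_N(\tau)-\sum_{\ell=0}^{s-2}N^{-\ell/2}\cI(\Psi_\ell)\Bigr|\,\dd\tau=o\bigl(N^{-(s-2)/2}\bigr).
\]
\end{lemma}

It remains to compute $\cI(\Psi_\ell)$. We have $\kappa^{(2)}(0)=1$ and $\kappa^{(2)}_{(12)}=-\gamma$. Lemma \ref{lem:tree} therefore gives $\Psi_0\equiv e^{\sigma^2/2}\cW[-\gamma u/2]$ and, for $\ell\ge1$,
\begin{equation}\label{Psi}
\Psi_\ell\equiv\sum_{q=1}^\ell\frac1{q!}\sum_{\substack{k_i\ge3\\ \sum k_i=\ell+2q}}\ \sum_{F_i\in\cF_{k_i}}\Bigl(\prod_{i=1}^q\frac{\kappa^{(k_i)}_{F_i}}{k_i!}\Bigr)\Psi_0\,w_F ,
\end{equation}
where $F$ is the disjoint union of the $F_i$.

Fix a forest $F$ of type $(m_1,\dots,m_c)$ with $k$ vertices, and let
\[
f(u)=-\tfrac12\gamma u+\sum_{i=1}^c\epsilon_iu^{m_i}.
\]
Write $[\epsilon]$ for the coefficient of $\epsilon_1\cdots\epsilon_c$. Since $F$ has $k-m-c$ isolated vertices,
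$\Psi_0w_F\equiv e^{\sigma^2/2}\sigma^{k-m-c}[\epsilon]\cW[f]$.
By \eqref{key} and the Gaussian integral $\int e^{rf'}\dd\xi=(-f'/\pi)^{-n/2}$, applied coefficientwise,
\[
\cI(\cW[f])=(-1)^n(4\pi)^{-n/2}(n-1)!\,[u^{n-1}]\,(2f'+uf'')(-f')^{-n/2}e^{\sigma(f+uf')}.
\]
For $\sigma\ne0$, substitute $z=-\gamma\sigma u$ and write $\sigma f=z/2+h(z)$. Then
\[
h(z)=\sum_i\epsilon_i\,\sigma(-\gamma\sigma)^{-m_i}z^{m_i},\qquad f'=-\tfrac\gamma2(1+2h'),\qquad uf''=-\gamma zh'',
\]
and so
\[
\cI(\cW[f])=\Bigl(\frac\gamma{2\pi}\Bigr)^{n/2}\sigma^{n-1}(n-1)!\,[z^{n-1}]\,(1+2h'+zh'')(1+2h')^{-n/2}e^{z+h+zh'} .
\]
The last coefficient is evaluated in Section \ref{app:residue}:

\begin{lemma}\label{lem:residue}
For $h(z)=\sum_{i=1}^c\epsilon_iz^{m_i}$,
\[
(n-1)!\,[\epsilon][z^{n-1}]\,(1+2h'+zh'')(1+2h')^{-n/2}e^{z+h+zh'}=P_F(n).
\]
\end{lemma}

The rescaling of the $\epsilon_i$ contributes the factor $\sigma^c(-\gamma\sigma)^{-m}$. Consequently
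\[
\cI(\Psi_0w_F)=\Bigl(\frac\gamma{2\pi}\Bigr)^{n/2}\frac{P_F(n)}{(-\gamma)^m}\,\sigma^{n-1+k-2m}e^{\sigma^2/2}.
\]
The case $k=0$ gives $\cI(\Psi_0)$. The function $\sigma^je^{\sigma^2/2}$ is the Fourier transform of $H_j\phi$. Theorem \ref{thm:expansion} now follows from \eqref{Psi}, Lemma \ref{lem:valid} and Fourier inversion. \qed

\subsection{Detectable non-Gaussianity and proofs of Theorems \ref{thm:forest} and \ref{thm:parameters}}

We first show that the correlation functions of actual fields can be perturbed in any direction near the diagonal.

\begin{lemma}\label{lem:realize}
Let $k\ge3$, and let $R$ be a symmetric polynomial in $(x_{ab})_{1\le a<b\le k}$. There are fields $Z,Z'$ that satisfy Assumption \ref{ass} for every $s$, have the same correlation functions of order less than $k$, and whose $k$-point functions differ by a positive multiple of $R$ near the diagonal.
\end{lemma}

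\begin{proof}
Regard $R$ as a function of $t_1,\dots,t_k$. Let $\varphi$ be smooth and supported in the unit ball, with integral one. By translation invariance,
\[
R=\int R(t_1-y,\dots,t_k-y)\,\varphi(t_k-y)\,\dd y .
\]
Expand the first factor into monomials, and cut these off smoothly outside the ball of radius two. This represents $R$, on the set $\max|t_a-t_b|\le1$, as a finite sum of integrals $\int\prod_af_a(t_a-y)\,\dd y$ with $f_a\in C_c^\infty$. Symmetrize, polarize, and average over $O(n)$. On the same set we obtain
\[
R=\sum_l c_l\iint\prod_{a=1}^kf_l\bigl(O(t_a-y)\bigr)\,\dd O\,\dd y
\]
for finitely many $c_l\in\R$ and $f_l\in C_c^\infty$.

Choose $\beta_1,\dots,\beta_k$ such that $\sum_{\lambda=1}^k\beta_\lambda\lambda^i=\delta_{ik}$ for $1\le i\le k$. Form two Poisson shot noise fields with pulses $\lambda f_l(O(\cdot-y))$. The first has intensity $(c_l\beta_\lambda)_+\,\dd O\,\dd y$, and the second has intensity $(c_l\beta_\lambda)_-\,\dd O\,\dd y$. By Campbell's formula, their $i$-point functions agree for $i<k$, and their $k$-point functions differ by $R$ near the diagonal. Add to each an independent copy of the Gaussian field $Y$ of Section \ref{sec:examples}, which ensures (ii). Then center both fields and divide by their common standard deviation.
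\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forest}]
Only forests occur in \eqref{Delta}. The quantity $m-c$ is nonnegative and additive under disjoint unions. So if $m(E)-c(E)\ge n$, every union $F$ with $E$ as one of its parts has $P_F(n')=0$ for $n'\le n$, by \eqref{triang}. Such an $E$ is not detectable.

Conversely, let $E$ be a forest with $m-c<n$, and take $n'=m-c+1$. If $m\ge1$, then \eqref{triang} gives
\[
P_E(n')=m_1\cdots m_c\,Q_{m,c}(n')\ne0 .
\]
If $m=0$, then $P_E=1$. Isomorphic forests have the same polynomial, so their terms do not cancel. Hence $\kappa_E^{(k)}$ appears linearly in $\Delta_{k-2,n'}$ with a nonzero coefficient. To obtain the two fields, apply Lemma \ref{lem:realize} to the sum of the monomials of all relabelings of $E$. Finally, every forest on $k$ vertices has $m-c\le k-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parameters}]
\emph{A change of parameters.} Put
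\[
M^{(k)}_{j,d}=\sum_{F\in\cF_k,\ m(F)=j+d}b_j(F)\,\kappa^{(k)}_F .
\]
This vanishes when $2j+d>k$. Since $b_0=1$ and $b_1=m$, we have $M^{(k)}_{0,d}=M^{(k)}_{1,d-1}/d$ for $d\ge1$. So the values on $I_{k,n}$ determine all $M^{(k)}_{j,d}$ with $d\le n-1$. For $F\in\cF_k$, let
\begin{equation}\label{EF}
E_F(u,y)=\sigma^{k-m-c}\prod_{i=1}^c(\sigma u^{m_i}+m_iyu^{m_i-1})=\sum_jb_j(F)\,\sigma^{k-m-j}u^{m-j}y^j .
\end{equation}

The proof of Lemma \ref{lem:tree} used only \eqref{nil}. It remains valid when $\Theta$ is supported on the upper left $d\times d$ block and $\langle\cdot\rangle$ is defined by the $d\times d$ determinant. Take $d\le n-1$, and take $\xi$ along the $n$th axis. Then $\eta=0$, so $w_F=E_F(u,\sigma u+r)$, and $\langle u^d\rangle=d!$. Comparing the coefficients of $\sigma^{k-2j-d}r^j$ in $\langle K_k\rangle$, we find
\[
S^{(k)}_{j,d}=(-1)^j\frac{(k-2j-d)!\,(2j)!\,d!}{k!}\sum_{i=0}^d\binom{j+i}{j}M^{(k)}_{j+i,d-i}.
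\]
This is an invertible triangular map on $\R^{I_{k,n}}$. It therefore suffices to prove the theorem with $M$ in place of $S$.

(a) For a disjoint union, $b_j(F)=\sum_{j_1+\dots+j_q=j}\prod_ib_{j_i}(F_i)$. By \eqref{P} and \eqref{triang}, only terms with $m(F)-j\le n-1$, or with $m(F)=0$, occur in $\Delta_{\ell,n'}$ for $n'\le n$. So the part of \eqref{Delta} with given $k_1,\dots,k_q$ is determined by $\gamma$ and by the $M^{(k_i)}_{j,d}$ with $d\le n-1$. This proves sufficiency.

Conversely, suppose that the expansions agree. The leading term of $\Xi_{1,N}$ gives $\gamma=\gamma'$. Suppose by induction that the parameters of order less than $k$ agree, and put $D_{j,d}=M^{(k)}_{j,d}-M'^{(k)}_{j,d}$. The terms with $q\ge2$ in $\Delta_{k-2,n'}$ then agree. Hence, for $1\le n'\le n$,
\[
D_{0,0}H_{n'-1+k}+\sum_{m\ge1}(-\gamma)^{-m}H_{n'-1+k-2m}\sum_{j=1}^mQ_{m,j}(n')D_{j,m-j}=0 .
\]
The Hermite polynomials are linearly independent, so $D_{0,0}=0$ and each inner sum vanishes. For $n'=d+1\le m$, \eqref{triang} shows that the inner sum involves only $D_{m-d',d'}$ with $d'\le d$, and that the coefficient of $D_{m-d,d}$ is nonzero. Induction on $d$ gives $D=0$ on $I_{k,n}$.

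(b) For $(j,d)\in I_{k,n}$, there is a forest in $\cF_k$ with $m=j+d$ and $c=j$. The sum of the monomials of its relabelings has $M_{j,d}\ne0$. It has $M_{j',d'}=0$ whenever $j'+d'\ne j+d$ or $j'>j$. So the linear map from symmetric polynomials to $(M_{j,d})\in\R^{I_{k,n}}$ is onto, and Lemma \ref{lem:realize} applies.

(c) For $n'=0$, the cumulants $M^{(k)}_{0,0}$ determine the law of $Z$. For $n'\ge1$, we may assume by restriction that $n'=n$. Consider the vector function
\begin{equation}\label{Phi}
\Phi_N(\tau,\xi)=\E\bigl[\cof(-\nabla^2X_N)\nabla X_N\,e^{\ii\tau X_N+\ii\xi\cdot\nabla X_N}\bigr].
\end{equation}
It is the Fourier transform of a vector measure on $\R^{1+n}$, and $\nu_N$ is obtained by integrating $\Omega$ against this measure. The exponential moment makes $\Phi_N$ real analytic, and isotropy makes it parallel to $\xi$. So it suffices to show that the parameters determine the Taylor series of $\xi\cdot\Phi_N$ at the origin. By \eqref{bracket}, this series is
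\begin{equation}\label{series}
\ii(-1)^n\Bigl\langle(\Theta\xi)\cdot\nabla_\xi\exp\sum_{k\ge2}\frac{N^{1-k/2}}{k!}K_k\Bigr\rangle .
\end{equation}
Let $\mathcal D=2\partial_y+uy^{-1}(\partial_u-\sigma\partial_y)$. Then $\mathcal De^{\sigma f+yf'}=(2f'+uf'')e^{\sigma f+yf'}$. Taking $f=\sum\epsilon_iu^{m_i}$ in \eqref{key} and extracting $[\epsilon]$, we obtain
\[
\bigl\langle(\Theta\xi)\cdot\nabla_\xi w_F\bigr\rangle=r\,(n-1)!\,[u^{n-1}]\,(\mathcal DE_F)(u,\sigma u+r).
\]
Both $w_F$ and $E_F$ are multiplicative under disjoint unions. By Lemma \ref{lem:tree} and \eqref{EF}, the bracket in \eqref{series} therefore equals $r(n-1)!\,[u^{n-1}](\mathcal De^{\mathcal M})(u,\sigma u+r)$, where
\[
\mathcal M(u,y)=\sum_{k\ge2}\frac{N^{1-k/2}}{k!}\sum_{j,d}M^{(k)}_{j,d}\,\sigma^{k-2j-d}u^dy^j .
\]
The operator $\mathcal D$ does not lower the degree in $u$. So only the $M^{(k)}_{j,d}$ with $d\le n-1$ enter. Those with $k=2$ are determined by $\gamma$.
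\end{proof}

\appendix
\section{}

\subsection{A residue identity and proof of Lemma \ref{lem:residue}}\label{app:residue}

Define power series in $y$, with coefficients that are Laurent series in $z$, by
\[
R_2=z^{-n}e^{z(1+y)}(1+2y)^{-n/2-1},\qquad R_1=\int_0^yR_2\,\dd y,\qquad R_0=z^{-n-1}e^z-\int_0^yR_1\,\dd y .
\]
Put $R=(1+2y)R_2$. Then $\partial_zR=(1+y-n/z)R$ and $\partial_yR=zR-nR_2$. We also have
\[
R/z=R_0+yR_1+\partial_zR_1 .
\]
Indeed, the two sides agree at $y=0$, and both have $y$-derivative $(1+2y-n/z)R_2$. Substituting $y=h'(z)$ and using these three identities, we obtain
\[
e^h(1+2h'+zh'')R=n\,e^hR_0+\frac{\dd}{\dd z}\bigl\{e^h(nR_1+R)\bigr\}.
\]
The expression in the lemma is $(n-1)!\,[\epsilon]$ applied to the residue of the left side at $z=0$. A derivative has no residue, so the expression equals $n!\,\Res\,[\epsilon]\,e^hR_0(z,h')$.

Now $[\epsilon]\,e^h(h')^j/j!=b_j(F)z^{m-j}$. Thus we must evaluate
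\[
\sum_{j\ge0} b_j(F)\;n!\,\Res z^{m-j}\,\partial_y^jR_0(z,0).
\]
We use $n!\,\Res z^{l-n-1}e^z=(n)_l$. The term $j=0$ is $(n)_m$, which equals $b_1Q_{m,1}(n)$ if $m\ge1$. The term $j=1$ vanishes. For $j\ge2$, Leibniz's rule gives
\[
\partial_y^jR_0(z,0)=-z^{-n}e^z\sum_{i=0}^{j-2}(-1)^i\binom{j-2}iz^{j-2-i}\prod_{l=1}^i(n+2l),
\]
so the $j$th term is $b_j(F)Q_{m,j}(n)$. \qed

\subsection{Validity of the expansion and proof of Lemma \ref{lem:valid}}\label{app:valid}

\begin{lemma}\label{lem:cf}
Let $\psi$ be the characteristic function of an integrable random vector in $\R^{d_1}\times\R^{d_2}$. A sum of independent copies has a bounded density for some number of summands if and only if $|\psi|^{N_0}$ is integrable for some $N_0$. In that case $\sup_{|z|\ge c}|\psi(z)|<1$ for each $c>0$, and
\[
\int\sup_{z_2}|\psi(z_1,z_2)|^{N_0+d_2}\,\dd z_1<\infty .
\]
In particular, the condition passes to subvectors.
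\end{lemma}

\begin{proof}
The equivalence follows from Plancherel's theorem and Fourier inversion. The characteristic function of a density has modulus less than one away from the origin and tends to zero at infinity. Finally, $\psi$ is Lipschitz. If $|\psi(z_1,\cdot)|$ takes the value $a$, it exceeds $a/2$ on a ball of radius proportional to $a$. Hence $a^{N_0+d_2}\le C\int|\psi(z_1,z_2)|^{N_0}\dd z_2$.
\end{proof}

We use the following result of Bhattacharya and Rao \cite[Theorem 9.12]{BR}. Let $\psi_N$ be the characteristic function of a normalized sum of $N$ i.i.d.\ centered vectors with identity covariance and finite $p$th moment, $p\ge3$. Let $\psi^{(\ell)}$ be its Edgeworth terms. Then there is $c>0$ such that, for $|\alpha|\le p$ and $|z|\le c\sqrt N$,
\begin{equation}\label{BR}
\Bigl|\partial^\alpha\Bigl(\psi_N-\sum_{\ell=0}^{p-2}N^{-\ell/2}\psi^{(\ell)}\Bigr)(z)\Bigr|\le o\bigl(N^{-(p-2)/2}\bigr)(1+|z|)^{4p}e^{-|z|^2/4}.
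\end{equation}
This applies to $J$ even if its covariance is singular, because $J$ is a linear image of a vector with identity covariance.

We also use Parseval's formula
$\int\varphi\,\dd\mu=(2\pi)^{-n}\int\widehat\varphi(-\xi)\widehat\mu(\xi)\,\dd\xi$.
It holds when $\varphi,\widehat\varphi\in L^1+L^\infty$ and $\mu$ is a finite measure with integrable transform, as one sees by approximating the density of $\mu$ with Schwartz functions. Since $\widehat\Omega(\xi)=\ii\xi/r$, a vector measure $\mu$ with integrable transform satisfies
\begin{equation}\label{Omega}
\int\Omega\cdot\dd\mu=(2\pi)^{-n}\int\frac{-\ii\xi}{r}\cdot\widehat\mu(\xi)\,\dd\xi .
\end{equation}
For $n=1$ this is the usual inversion formula, and the integral is a principal value.

\begin{proof}[Proof of Lemma \ref{lem:valid}]
\emph{Finiteness.} We have $|g(v,A)|\le C|v|^{2-n}|A|^{n-1}$, so the case $n=1$ is clear. For $n\ge2$, bound $|\nabla^2X_N|^{n-1}$ by $C_N\sum_i|\nabla^2Z_{(i)}|^{n-1}$. For large $N$, the conditional density of $\nabla X_N$ given $Z_{(i)}$ is bounded, uniformly in $Z_{(i)}$. So $\E[|\nabla X_N|^{2-n}\mid Z_{(i)}]$ is bounded, and $\nu_N$ is finite.

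\emph{Reduction to derivatives of the characteristic function.} Put $\varpi(v)=1+|v|^2$ if $n\le2$, and $\varpi(v)=1$ if $n\ge3$. Consider the matrix kernel $\varphi(v)=v\,\Omega(v)^\top/\varpi(v)$. For $n\le2$ it belongs to $L^2$. For $n\ge3$ it is smooth away from the origin and homogeneous of degree $2-n$, so its transform is $O(|\xi|^{-2})$. In both cases $\varphi,\widehat\varphi\in L^1+L^\infty$. Put
\[
W_N(\tau,\xi)=\E\bigl[\varpi(\nabla X_N)\cof(-\nabla^2X_N)\,e^{\ii\tau X_N+\ii\xi\cdot\nabla X_N}\bigr].
\]
The polynomial in this expectation has degree at most $\max(3,n-1)\le p$. Thus $W_N$ is a combination of derivatives, of order at most $p$, of the characteristic function of the jet of $X_N$. Let $W^{(\ell)}$ be the same combination of derivatives of the $\ell$th Edgeworth term. It is a polynomial times $e^{-(\tau^2+\gamma r)/2}$. We claim that
\begin{equation}\label{norm}
\Bigl\|W_N-\sum_{\ell=0}^{s-2}N^{-\ell/2}W^{(\ell)}\Bigr\|=o\bigl(N^{-(s-2)/2}\bigr),\qquad \|W\|=\iint|W|\,\dd\xi\,\dd\tau+\int\sup_\xi|W|\,\dd\tau .
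\end{equation}

On the region $\tau^2+\gamma r\le c^2N$, this follows from \eqref{BR}, because the terms with $s-2<\ell\le p-2$ have norm $O(N^{-(s-1)/2})$. Outside that region, the Edgeworth terms are exponentially small in norm. To bound $W_N$ there, expand the polynomial into monomials in the jets of the summands. Each monomial involves at most $p$ summands. With $\psi$ the characteristic function of $(Z,\nabla Z)$, we get
\begin{equation}\label{outer}
|W_N(\tau,\xi)|\le CN^p\bigl|\psi(\tau/\sqrt N,\xi/\sqrt N)\bigr|^{N-p}.
\end{equation}
By Lemma \ref{lem:cf}, this part of $W_N$ is also exponentially small in norm. This proves \eqref{norm}.

\emph{Conclusion.} By Parseval's formula, for almost every $\tau$,
\[
\widehat\nu_N(\tau)=(2\pi)^{-n}\int\tr\bigl(\widehat\varphi(-\xi)W_N(\tau,\xi)\bigr)\,\dd\xi .
\]
As a function of $W_N$, the right side has $L^1(\dd\tau)$ norm at most $C\|W_N\|$. It remains to identify its value at $W^{(\ell)}$. Let $\Gamma_\ell(v)$ be the matrix-valued Schwartz function with transform $\widehat\Gamma_\ell=(-1)^{n-1}\langle\Theta\Psi_\ell\rangle$. By \eqref{bracket}, $W^{(\ell)}$ is the transform of $\varpi\Gamma_\ell$. The required value is therefore, by \eqref{Omega},
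\[
\int\Omega(v)^\top\Gamma_\ell(v)\,v\,\dd v=-(2\pi)^{-n}\int r^{-1}\sum_{i,j}\xi_i\,\partial_{\xi_j}(\widehat\Gamma_\ell)_{ij}\,\dd\xi=\cI(\Psi_\ell).
\]
This proves the lemma. In particular $\widehat\nu_N$ is integrable for large $N$, so $\nu_N$ has a continuous density which vanishes at infinity.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:small} and \ref{prop:KR}}\label{app:props}

\begin{proof}[Proof of Proposition \ref{prop:small}]
If (ii) holds, then $\nabla X_N$ has a bounded density for some $N$, by Lemma \ref{lem:cf}. Hence
\[
\Prob(|\nabla Z|\le\varepsilon)^N\le\Prob(|\nabla X_N|\le\sqrt N\varepsilon)\le C\varepsilon^n,
\]
which gives a negative moment.

Conversely, suppose that $\E|\nabla Z|^{-\delta}<\infty$, where we may assume $\delta\le\frac12$. Given $Z$ and $|\nabla Z|$, the direction of $\nabla Z$ is uniform. For $n\ge2$, the transform of the uniform measure on the sphere is $O(|\xi|^{-\delta})$. So
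\[
|\psi(\tau,\xi)|\le C|\xi|^{-\delta}.
\]
Next let $a(v)=e^{\ii\xi\cdot v}v/(\varepsilon^2+|v|^2)$. By stationarity, $\E\dv(e^{\ii\tau Z}a(\nabla Z))=0$. Therefore
\[
\bigl|\tau\,\E[e^{\ii\tau Z}\nabla Z\cdot a(\nabla Z)]\bigr|\le C(|\xi|\varepsilon^{-1}+\varepsilon^{-2})\,\E|\nabla^2Z| .
\]
The expectation on the left differs from $\psi(\tau,\xi)$ by at most $\E[\varepsilon^2/(\varepsilon^2+|\nabla Z|^2)]\le C\varepsilon^\delta$. If $|\tau|\ge1$ and $|\xi|\le|\tau|^{1/3}$, the choice $\varepsilon=|\tau|^{-1/3}$ gives $|\psi|\le C|\tau|^{-\delta/3}$. The two bounds together give $|\psi(\tau,\xi)|\le C(|\tau|+|\xi|)^{-\delta/3}$. So a power of $|\psi|$ is integrable, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:KR}]
Let $\mu_N$ be the measure in the statement. As in \eqref{outer}, both $\widehat\mu_N$ and the function $\Phi_N$ of \eqref{Phi} are integrable for large $N$. In particular $f_N$ exists.

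The rows of the cofactor matrix are divergence-free in the weak sense, so
\[
\int\cof(-\nabla^2X_N)\,\nabla\bigl(\zeta\,e^{\ii\tau X_N+\ii\xi\cdot\nabla X_N}\bigr)\,\dd t=0\qquad(\zeta\in C_c^1(\R^n)).
\]
Choose $\zeta$ with integral one and take expectations. The term containing $\nabla\zeta$ vanishes by stationarity. Since $\cof(-A)A=-\det(-A)I_n$, what remains is $\tau\Phi_N=\xi\,\widehat\mu_N$. By \eqref{Omega},
\[
\ii\tau\,\widehat\nu_N(\tau)=(2\pi)^{-n}\int\widehat\mu_N(\tau,\xi)\,\dd\xi .
\]
Fourier inversion in $\tau$ gives $-\Xi_{n,N}'(x)=f_N(x,0)$. Since $\Xi_{n,N}$ vanishes at infinity, the proposition follows.
\end{proof}

\end{document}
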